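\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tp}{^{\mathsf T}}
\DeclareMathOperator{\XHdG}{XHdG}
\DeclareMathOperator{\im}{im}

\title{Finite 3-Ultrahomogeneous and 3-Tuple Regular\\ Vertex-Coloured Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heinrich, Schneider and Schweitzer classified the finite vertex-coloured graphs that are $4$-ultrahomogeneous or $5$-tuple regular, and asked for the $3$-ultrahomogeneous ones. We determine these graphs. Up to four elementary operations, those with more than one colour come from Sylvester matrices, the Hadamard matrix of order $12$, the $24$-cell and the Schl\"afli graph.

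More generally, and with no symmetry assumption, we show that the reduced $3$-tuple regular graphs with more than one colour are exactly the graphs of systems of mutually unbiased two-distance spherical $3$-designs. Only one of them is $4$-tuple regular.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple, and their vertices are coloured. Isomorphisms preserve colours. A graph is \emph{$k$-ultrahomogeneous} ($k$-UH) if its automorphisms realise all isomorphisms between induced subgraphs with at most $k$ vertices. It is \emph{$k$-tuple regular} ($k$-TR) if, for each set $S$ of at most $k$ vertices, the subgraph induced by $S$ determines how many common neighbours $S$ has in each colour class. The first property implies the second.

With a single colour, the $5$-TR graphs were found by Cameron~\cite{Cam}, the $4$-UH graphs by Buczak~\cite{Buc} and the $3$-UH graphs by Cameron and Macpherson~\cite{CM}. No complete list of the monochromatic $3$-TR or $4$-TR graphs is known.

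Heinrich, Schneider and Schweitzer~\cite{HSS} allowed any number of colours. They identified four operations that preserve both properties, and called a graph \emph{reduced} if it cannot be built from smaller graphs with them (see Section~\ref{sec:links}). Their main theorem says that a reduced $4$-UH or $5$-TR graph is either monochromatic or a bichromatic version of the Wagner graph. For $4$-TR graphs they obtained this conclusion under the assumption that the known monochromatic examples are the only ones. They posed the $3$-UH case as an open problem and named two obstacles: colour classes inducing primitive strongly regular graphs, and the possibility of reduced graphs with three colours.

\medskip
\textbf{Our results.}
We settle this problem, and we describe the coloured $k$-TR graphs in terms of the monochromatic ones for every $k\ge3$. An \emph{unbiased system} is a family $\cX$ of at least two spherical $3$-designs in $\R^d$, $d\geq2$, each with two distances, such that points of different members have inner product $\pm1/\sqrt d$. Its graph $\Gamma(\cX)$ has the members as colour classes and joins two points if their inner product is negative. Let $G$ be a reduced graph with at least two colours. Up to complementing within and between colour classes, the following hold (see Table~\ref{tab:main}).
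\begin{itemize}
\item $G$ is $3$-TR if and only if it is the graph of an unbiased system (Theorem~\ref{thm:3TR}).
\item $G$ is $4$-TR if and only if it is the Wagner graph (Theorem~\ref{thm:4TR}). No assumption on the monochromatic $4$-TR graphs is needed.
\item $G$ is $3$-UH if and only if it is the extended Hadamard graph of a Sylvester matrix or of the Hadamard matrix of order $12$, the trichromatic graph $\Gamma_{24}$ of the $24$-cell, or the bichromatic graph $\Gamma_{26}$ left by deleting a vertex of the Schl\"afli graph (Theorem~\ref{thm:3UH}).
\end{itemize}
So both obstacles are real, and each contributes exactly one $3$-UH graph. The graph $\Gamma_{24}$ is a counterexample to two statements about the case $k=3$ in~\cite{HSS}; see Remark~\ref{rem:corr}. The classification of finite simple groups enters only in the third result, through the lists that we quote.

We do not decide which unbiased systems exist. That question contains the existence problems for Hadamard matrices and for real mutually unbiased bases.

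\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c|c|c|c}
 & colours & 3-TR & 3-UH & 4-TR & UH\\ \hline
Wagner graph & 2 & $\checkmark$ & $\checkmark$ & $\checkmark$ & $\checkmark$\\ \hline
$\XHdG(H)$, $H$ Sylvester of order $\ge4$, or of order $12$ & 2 & $\checkmark$ & $\checkmark$ & &\\
$\Gamma_{26}$ & 2 & $\checkmark$ & $\checkmark$ & &\\
$\Gamma_{24}$ & 3 & $\checkmark$ & $\checkmark$ & &\\ \hline
$\Gamma(\cX)$ for any other unbiased system in $\R^d$ & $\le \frac d2+1$ & $\checkmark$ & & &
\end{tabular}
\caption{The reduced $3$-TR graphs with at least two colours, up to colour complementation. UH means $k$-UH for all $k$.}
\label{tab:main}
\end{table}

\textbf{Organization of the paper.}
Section~\ref{sec:prelim} collects background. In Section~\ref{sec:links} we show that two non-trivially connected colour classes share an eigenspace. Section~\ref{sec:two} determines how two such classes lie in that space, and Section~\ref{sec:three} treats three classes. The classification theorems follow in Section~\ref{sec:class}, and open problems in Section~\ref{sec:concl}.

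\subsection{Related work}

\textbf{Coloured graphs.} The closest work is~\cite{HSS}, which also treats bichromatic $3$-TR graphs with imprimitive classes. We use its reduction operations and its determination of the $3$-UH extended Hadamard graphs. The remaining proofs are independent of it. Heinrich, Kaja and Schweitzer~\cite{HKS} classified the ultrahomogeneous vertex-coloured oriented graphs. Li, Yin and Zhou~\cite{LYZ} recently showed that the monochromatic lists do not change under the weaker notion of set-homogeneity.

\textbf{Spherical designs.} That designs with few distances are highly regular goes back to Delsarte, Goethals and Seidel~\cite{DGS}. Cameron, Goethals and Seidel~\cite{CGS} related strongly regular subconstituents to two-distance $3$-designs. Suda~\cite{Suda} treated unions of designs and proved that real mutually unbiased bases give triply regular association schemes. The easy direction of Theorem~\ref{thm:3TR} is an instance of this method; the new part is the converse. The unbiased pairs derived from tight spherical $4$-designs appear in work of Bannai and Bannai~\cite{BB}.

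\textbf{Coherent configurations.} The shared eigenspace of Section~\ref{sec:links} is standard in Higman's theory of strongly regular designs~\cite{Hig}. Our analysis of the cells around a vertex is in the spirit of~\cite{CGS} and of the work of Haemers and Higman~\cite{HH} on strongly regular decompositions.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Types.}
The \emph{type} of a tuple of vertices records the colours of its entries and which entries are equal or adjacent. A function of tuples is \emph{type-determined} if its value depends only on the type. Two disjoint vertex sets are \emph{homogeneously connected} if all or none of the possible edges between them are present. Otherwise they are \emph{linked}. The \emph{local graph} $G_x$ arises from $G$ by deleting the vertex $x$ and splitting each colour class into the neighbours and the non-neighbours of $x$. The colour classes of $G_x$ are called \emph{cells}.

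\paragraph{Spherical designs.}
A finite family $X$ of unit vectors in $\R^d$ is a \emph{$2$-design} if $\sum_{w\in X}w=0$ and $\sum_{w\in X}ww\tp=\frac{|X|}{d}I$. In particular it spans $\R^d$. It is a \emph{$3$-design} if moreover the trilinear form
\[ T_X(u,v,z)=\sum_{w\in X}\ip wu\ip wv\ip wz \]
vanishes. A \emph{cross-polytope} consists of an orthonormal basis and its negative. By~\cite{DGS},
\begin{equation}\label{eq:tight}
\text{a $3$-design in $\R^d$ has at least $2d$ points, with equality only for cross-polytopes.}
\end{equation}
A set of unit vectors is a \emph{two-distance set} if exactly two inner products occur between distinct points.

\paragraph{Strongly regular graphs.}
We refer to~\cite{BVM} for the following facts. Let $X$ be a strongly regular graph, where complete and edgeless graphs are allowed. It is \emph{primitive} if it has more than one vertex and both it and its complement are connected. Otherwise it is \emph{imprimitive}, and it is a union $sK_t$ of $s$ cliques of size $t$ or the complement of one.

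The identity matrix, the adjacency matrix and the all-one matrix $J$ span a commutative algebra with at most three primitive idempotents. One of them is $J/|X|$. We call the images of the others the \emph{eigenspaces} of $X$. If $E$ projects onto an eigenspace of dimension $d$, then the normalised columns of $E$ form a $2$-design in $\R^d$ with Gram matrix $\frac{|X|}dE$. This is the \emph{representation} of $X$ in that eigenspace, and we write vertices and their vectors with the same letter. There are three kinds of eigenspaces. Up to complementation they are as follows.
\begin{enumerate}
\item[(S)] $X=sK_t$ with $s\ge2$, $t\geq1$, and the eigenspace consists of the functions of sum zero that are constant on each clique. The image of $X$ is a regular simplex with $s=d+1$ vertices, whose preimages are the cliques.
\item[(O)] $X=sK_t$ with $s,t\ge2$, and the eigenspace consists of the functions with sum zero on each clique. The cliques are represented by mutually orthogonal regular simplices. For $t=2$ this is a cross-polytope.
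\item[(P)] $X$ is primitive and $d\ge2$. Distinct vertices have inner product $a_1$ or $a_2$, where $1>a_1>0>a_2>-1$. If the valency is $k$ and the eigenvalue is $\theta$, these are $\theta/k$ and $-(\theta+1)/(|X|-k-1)$ in some order.
\end{enumerate}
For (O) and (P) the representation is injective, it is a two-distance set, and adjacent and non-adjacent pairs have different inner products.

\paragraph{Unbiased systems.}
\begin{definition}
Let $c,d\ge2$. An \emph{unbiased system} in $\R^d$ is a family $\cX=(X_1,\dots,X_c)$ of two-distance sets that are $3$-designs, such that $\ip xy=\pm1/\sqrt d$ for all $x\in X_i$, $y\in X_j$ and $i\ne j$. The graph $\Gamma(\cX)$ has colour classes $X_1,\dots,X_c$, and $x$ is adjacent to $y$ if $\ip xy<0$.
\end{definition}

The cross-polytopes of mutually unbiased real bases form an unbiased system. We name three examples, each with $X_1=\{\pm e_1,\dots,\pm e_d\}$.
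\begin{itemize}
\item Let $H$ be a Hadamard matrix of order $d$, and let $X_2$ consist of the rows of $\pm H/\sqrt d$. The graph is the \emph{extended Hadamard graph} $\XHdG(H)$ of~\cite{HSS}. For $d=2$ it is the bichromatic \emph{Wagner graph}. Every system of two cross-polytopes has this form.
\item Let $d=4$, and let $X_2$ and $X_3$ consist of the vectors $\frac12(\pm1,\pm1,\pm1,\pm1)$ with an even and an odd number of minus signs. The three sets partition the vertices of the $24$-cell. We call the graph $\Gamma_{24}$.
\item Let $d=5$, and let $X_2$ consist of the $16$ vectors $\frac1{\sqrt5}(\pm1,\dots,\pm1)$ with an even number of minus signs. We call the graph $\Gamma_{26}$. Its classes induce $5K_2$ and the Clebsch graph.
\end{itemize}

\section{Tuple regularity, reduction operations, and links}\label{sec:links}

\begin{lemma}\label{lem:sum}
Let $G$ be $k$-TR, let $X$ be a colour class, and let $f$ be a type-determined function of $(k+1)$-tuples. Then $\sum_{w\in X}f(x_1,\dots,x_k,w)$ is type-determined.
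\end{lemma}
\begin{proof}
As a function of $w\in X$, the summand is a linear combination of the indicator functions of the sets $\{x_i\}$ and of the common neighbourhoods of subsets of $\{x_1,\dots,x_k\}$. The coefficients depend only on the type of $(x_1,\dots,x_k)$, and so do the sums of these indicator functions over $X$.
\end{proof}

It follows that $G_x$ is $(k-1)$-TR if $G$ is $k$-TR. Likewise $G_x$ is $(k-1)$-UH if $G$ is $k$-UH. Both properties pass to unions of colour classes.

The four operations of~\cite{HSS} are the following. A \emph{colour complementation} exchanges edges and non-edges inside one class or between two classes. A \emph{colour disjoint union} is a disjoint union of two graphs with no colour in common. A \emph{homogeneous blow-up} replaces each vertex of an edgeless class by $t\ge2$ pairwise adjacent copies of it. A \emph{homogeneous matching extension} adds, for each vertex $v$ of an edgeless class, a vertex of one new colour that is adjacent to $v$ and to the neighbours of $v$. Two graphs are \emph{equivalent} if they become isomorphic after colour complementations and a renaming of colours. A graph is \emph{reduced} if no equivalent graph is the result of one of the last three operations.

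\begin{lemma}[{\cite[Lemmas 6.1--6.4]{HSS}}]\label{lem:ops}
The result of one of the four operations is $k$-TR if and only if its inputs are $k$-TR. The same holds for $k$-UH.
\end{lemma}

Let $G$ be $2$-TR, so that each class induces a strongly regular graph. For classes $X$ and $Y$ let $\cA(X,Y)$ be the space of type-determined $X\times Y$ matrices. These have constant row sums and constant column sums. Lemma~\ref{lem:sum} gives $\cA(X,Y)\cA(Y,Z)\subseteq\cA(X,Z)$. For $X\neq Y$, let $N_{XY}$ be the adjacency matrix between $X$ and $Y$ minus the multiple of $J$ that makes its row sums zero. Then $N_{XY}\neq0$ exactly if $X$ and $Y$ are linked, and
\begin{equation}\label{eq:onedim}
\text{every matrix in $\cA(X,Y)$ with row sums zero is a multiple of $N_{XY}$.}
\end{equation}

\begin{lemma}\label{lem:link}
Let $G$ be $2$-TR and let $X\ne Y$ be colour classes.
\begin{enumerate}[(i)]
\item Suppose that $X$ and $Y$ are linked. The column spaces of $N_{XY}$ and $N_{YX}$ are eigenspaces of $X$ and $Y$ of the same dimension $d$. The two representations can be placed in a common $\R^d$ so that the matrix of inner products between $X$ and $Y$ is a non-zero multiple of $N_{XY}$. We call this the \emph{representation of the link}, and say that the link \emph{uses} the two eigenspaces.
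\item Suppose that $X$ and $Y$ are mapped to $2$-designs in a common $\R^e$, $e\geq1$, and that all inner products are type-determined. Then $X$ and $Y$ are linked. The map is the representation of the link, up to an isometry and replacing $Y$ by $-Y$.
\item Suppose that $X_1$ is linked to $X_2,\dots,X_c$ and that all these links use the same eigenspace of $X_1$. Represent all of them in this space. Then any two of the classes are linked, and we obtain the representation of their link.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $N=N_{XY}$. If $E$ projects onto an eigenspace of $X$, then $EN\in\{0,N\}$ by~\eqref{eq:onedim}. These projections sum to $I-J/|X|$, so $EN=N$ for exactly one of them. Now $NN\tp=ENN\tp$ lies in $\cA(X,X)$, so it is a positive multiple of $E$. The same holds for $N\tp N$ and an eigenspace of $Y$. Hence a multiple of $N$ is an isometry between the two eigenspaces, and we identify them by it.

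(ii) Let $M_X$ and $M_Y$ have the given vectors as rows. The matrix $M_XM_Y\tp$ has rank $e$ and row sums zero, so it is a non-zero multiple of $N_{XY}$. Its column space is that of $M_X$, and $M_XM_X\tp$ is $|X|/e$ times the projection onto this space. So $X$ carries its representation in the eigenspace used by the link, and so does $Y$. Finally $M_XM_Y\tp$ fixes the position of $Y$ relative to $X$. It is determined up to sign, because the squares of its entries sum to $|X||Y|/e$.

(iii) We have $M_{X_i}M_{X_j}\tp=\frac{d}{|X_1|}(M_{X_i}M_{X_1}\tp)(M_{X_1}M_{X_j}\tp)\in\cA(X_i,X_j)$. Apply (ii).
\end{proof}

\section{Bicoloured graphs}\label{sec:two}

Throughout this section $G$ is $3$-TR, and $R$ and $B$ are linked colour classes, called red and blue. We work in the representation of the link in $\R^d$. Exactly two inner products occur between $R$ and $B$, one for edges and one for non-edges. By Lemma~\ref{lem:sum}, the forms $T_R$ and $T_B$ are type-determined on triples from $R\cup B$. Our aim is the following dichotomy.

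\begin{theorem}\label{thm:two}
One of the following holds.
\begin{enumerate}[(i)]
\item \emph{(Simplex link.)} Both eigenspaces are of kind (S), and the two simplices are equal or opposite.
\item \emph{(Design link.)} The pair $(R,B)$ is an unbiased system. Each of $R$ and $B$ has even order and is either of kind (P) or a cross-polytope of kind (O).
\end{enumerate}
\end{theorem}

\subsection{Colour classes inducing imprimitive graphs}

A class $X$ of kind (S) or (O) has as its image a union of $p\geq1$ mutually orthogonal regular simplices, each with $n\ge2$ vertices. We have $p=1$ exactly for kind (S).

\begin{lemma}\label{lem:cubic}
In this situation, every symmetric trilinear form $T$ that is type-determined on $X^3$ is a multiple of $T_X$. If $n=2$, then $T_X=0$. If $n\ge3$, then $T_X\neq0$, and $T_X(u,u,u)$ attains its maximum on the unit sphere exactly at the points of $X$.
\end{lemma}
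\begin{proof}
Permutations of the vertices of one simplex, and permutations of the simplices, are induced both by orthogonal maps and by automorphisms of the graph on $X$. So they preserve $T$. Take three vectors, each in the span of one simplex, but not all in the same. One of them is alone in its span, and averaging over the symmetric group of that simplex shows that $T$ vanishes on the triple. On the span of a simplex $w_1,\dots,w_n$ use the coordinates $y_i=\ip{w_i}u$, which satisfy $\sum y_i=0$. A symmetric cubic form in these is a multiple of $\sum y_i^3$, and the multiple is the same for all simplices. This proves the first two assertions.

Let $n\geq3$ and let $u$ be a unit vector in the span of one simplex. Then $y_i\le1$, so
\[ \sum_i (y_i-1)\Bigl(y_i+\frac1{n-1}\Bigr)^2\le0, \]
with equality exactly if $u$ is a vertex. As $\sum y_i=0$ and $\sum y_i^2=n/(n-1)$ do not depend on $u$, the maximum of $\sum y_i^3$ is attained exactly at the vertices. It equals $\gamma=1-(n-1)^{-2}>0$. For a general unit vector with components $u_1,\dots,u_p$, the sum over all simplices is at most $\gamma\sum\|u_j\|^3\le\gamma$. Equality again holds only at the vertices.
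\end{proof}

\begin{lemma}\label{lem:imp}
If $R$ and $B$ are imprimitive, then either the link is a simplex link, or $d\ge2$ and both are cross-polytopes of kind (O).
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cubic}, each of $T_R$ and $T_B$ is a multiple of the other. If both are non-zero, then comparing their maxima shows that the images of $R$ and $B$ are equal or opposite. Only two inner products occur between $R$ and $B$, so only one occurs between distinct points of the image. Hence both are of kind (S). If both forms vanish, then $n=2$ and $p=d$ for both classes. This gives a simplex link for $d=1$ and two cross-polytopes for $d\ge2$.
\end{proof}

\subsection{Colour classes inducing primitive graphs}

Now let $R$ be primitive and fix $x\in R$. In $G_x$ there are two red cells $R_1,R_2$ and two blue cells $B_1,B_2$, where the index $1$ marks the neighbours of $x$. Put $U=x^\perp$, and write $w'=w-\ip wx x$ for the projection of $w$ to $U$. For a cell $F$ contained in the class $X\in\{R,B\}$, let $M_F$ have rows $w'$ for $w\in F$, and define the positive semidefinite operator
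\[ Q_F=\frac d{|X|}\,M_F\tp M_F \]
on $U$. We abbreviate $P_i=Q_{R_i}$ and $Q_j=Q_{B_j}$. Since $R$ and $B$ are $2$-designs,
\[ P_1+P_2=Q_1+Q_2=I. \]
For the same reason $\sum_{w\in X}w'=0$ and $\sum_{w\in X}\ip wx w'=0$. As $\ip wx$ takes different constant values on the two cells of $X$, we obtain
\begin{equation}\label{eq:centred}
\sum_{w\in F}w'=0\qquad\text{for each of the four cells $F$.}
\end{equation}

\begin{lemma}\label{lem:local}
Let $F\ne F'$ and $F''$ be among the four cells.
\begin{enumerate}[(i)]
\item $Q_FQ_{F'}\ne0$ if and only if $F$ and $F'$ are linked. In particular $P_1P_2\neq0$. Moreover $Q_1Q_2=0$ if and only if $B$ is of kind (S).
\item $Q_FQ_{F''}Q_{F'}$ is a scalar multiple of $Q_FQ_{F'}$.
\item $P_1$ has exactly one eigenvalue $\lambda$ with $0<\lambda<1$. It commutes with $Q_1$, and $Q_1$ is scalar on the $\lambda$-eigenspace $W$ of $P_1$.
\end{enumerate}
\end{lemma}
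\begin{proof}
The cells $R_1$ and $R_2$ are linked, since otherwise $R$ or its complement would be disconnected. For the same reason $B_1$ and $B_2$ are linked if $B$ is of kind (P). If $B$ is of kind (O) and they are not linked, then $\ip{\cdot}x$ is constant on each simplex of $B$. It is then zero on $B$, which is impossible. If $B$ is of kind (S), then $B_1$ and $B_2$ are unions of fibres of the representation and are not linked.

The graph $G_x$ is $2$-TR, and $M_FM_{F'}\tp$ is type-determined in $G_x$ with row sums zero by~\eqref{eq:centred}. So it is a multiple of $N_{FF'}$. If $F$ and $F'$ are linked, then edges and non-edges between them have different inner products, so the multiple is non-zero. Since $Q_FQ_{F'}=0$ is equivalent to $M_FM_{F'}\tp=0$, this proves (i). By~\eqref{eq:onedim} it also shows that $(M_FM_{F''}\tp)(M_{F''}M_{F'}\tp)$ is a multiple of $M_FM_{F'}\tp$. Multiplying by $M_F\tp$ on the left and $M_{F'}$ on the right gives (ii).

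By (ii), $P_1^2(I-P_1)$ is a multiple of $P_1(I-P_1)\neq0$. So $P_1$ has exactly one eigenvalue $\lambda$ other than $0$ and $1$. Write $U=U_1\oplus W\oplus U_0$ according to the eigenvalues $1,\lambda,0$. Again by (ii), $P_1Q_1P_2$ is a multiple of the projection onto $W$. Here $P_1$ is invertible on $U_1\oplus W$ and $P_2$ is invertible on $W\oplus U_0$. Hence the blocks of $Q_1$ in positions $(U_1,W)$, $(U_1,U_0)$ and $(W,U_0)$ vanish, and the block $(W,W)$ is scalar. As $Q_1$ is symmetric, (iii) follows.
\end{proof}

Call the joint eigenspaces of $P_1$ and $Q_1$ \emph{layers}. They decompose $U$, and $W$ is one of them. A cell $F$ \emph{sees} a layer if $Q_F$ is non-zero on it. Every layer is seen by a red cell and by a blue cell, and $W$ is seen by both red cells. By Lemma~\ref{lem:local}(ii), $P_1$ and $Q_1$ each take a single value on all layers seen by two given cells. Therefore
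\begin{equation}\label{eq:see}
\text{two distinct cells see at most one layer in common.}
\end{equation}

\begin{lemma}\label{lem:notS}
The class $B$ is not of kind (S).
\end{lemma}
\begin{proof}
Suppose that it is. Call the $n=d+1$ vertices of its simplex \emph{points}, and regard each red vertex as a \emph{block}, namely the set of points adjacent to it. All blocks have the same size $\kappa$. Since $B$ is a $2$-design, the inner product of two red vertices is an affine function of the size of the intersection of their blocks. So distinct red vertices give distinct blocks, and two intersection sizes occur. Hence $2\le\kappa\le n-2$.

As $Q_1Q_2=0$, the operators $Q_1$ and $Q_2$ are complementary projections. After complementing between $R$ and $B$ if necessary, we may assume that $B_2$ sees $W$. Then $B_2$ has $W$ in common with both red cells, so $\im Q_2=W$ by~\eqref{eq:see}. The space $\im Q_1$ is non-zero because $\kappa\ge2$.

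\medskip\noindent\textbf{Claim:} At most $n-1$ other blocks meet the block $x$.

\smallskip\noindent\emph{Proof of the claim.}
The matrix $M_{B_1}P_1M_{B_1}\tp$ is type-determined in $G_x$. So its entry at $(b,\tilde b)$ depends only on whether $b$ and $\tilde b$ represent the same point. Its row sums are zero, so it is a multiple of $M_{B_1}M_{B_1}\tp$. Thus $P_1$ is scalar on $\im Q_1$, and the scalar is $0$ or $1$ because $\im Q_1\perp W$. We may therefore write $\{R_1,R_2\}=\{F,F'\}$ with $Q_F=I$ and $Q_{F'}=0$ on $\im Q_1$.

By Lemma~\ref{lem:local}(i), the cells $F'$ and $B_1$ are not linked. No block of $F'$ contains the block $x$, so all of them are disjoint from it. The operator $Q_F$ has rank $n-2$ and two distinct non-zero eigenvalues, namely $1$ and one of $\lambda,1-\lambda$. So $M_FM_F\tp$ also has rank $n-2$ and two distinct non-zero eigenvalues. It belongs to the algebra $\cA(F,F)$ of $G_x$ and annihilates $J$. This algebra has at most two primitive idempotents besides $J/|F|$, so the kernel of $M_FM_F\tp$ consists of the constant vectors. Hence $|F|=n-1$, which proves the claim.

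\medskip
Since $G$ is $3$-TR, the number of blocks through $j\le3$ given points depends only on $j$. So the $\rho$ blocks through a point induce on the other $n-1$ points a combinatorial $2$-design with block size $\kappa-1\in[1,n-3]$. Fisher's inequality gives $\rho\ge n-1$. Counting the incidences between the points of $x$ and the other blocks yields
\[ \kappa(n-2)\le\kappa(\rho-1)\le(\kappa-1)(n-1). \]
This means $\kappa\geq n-1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:prim}
We have $T_R=T_B=0$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:local}(i) and~\ref{lem:notS}, some layer $W'$ is seen by both blue cells. It is also seen by a red cell $R_i$, and $W$ is seen by a blue cell $B_j$. Both $R_i$ and $B_j$ see $W$ and $W'$, so $W=W'$ by~\eqref{eq:see}. Thus all four cells see $W$. Every layer is seen by two cells, so $W$ is the only layer. Hence all four operators $Q_F$ are scalar.

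Let $T$ be $T_R$ or $T_B$. Summing cell by cell, we find that $T(x,\cdot,\cdot)$ is a multiple of the inner product on $U$. By~\eqref{eq:centred}, $T(x,x,u)=0$ for $u\in U$. The trace of $T(x,\cdot,\cdot)$ is $\sum_w\ip wx=0$. Together these give
\[ T(x,u,v)=\alpha\bigl(\ip uv-d\ip xu\ip xv\bigr)\qquad(u,v\in\R^d) \]
for some $\alpha\in\R$. This holds for every $x\in R$, and $\alpha$ does not depend on $x$ because $T(x,x,x)=(1-d)\alpha$ is type-determined. Choose $y\in R$ with $\ip xy=a_1\in(0,1)$. The identity $T(x,x,y)=T(y,x,x)$ reads $\alpha(1-d)a_1=\alpha(1-da_1^2)$, that is,
\[ \alpha(1-a_1)(1+da_1)=0. \]
So $\alpha=0$. As $R$ spans $\R^d$, we get $T=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Suppose that the link is not a simplex link. By Lemmas~\ref{lem:imp}, \ref{lem:notS} and~\ref{lem:prim}, both classes are $3$-designs of kind (O) or (P), and $d\geq2$. By Lemma~\ref{lem:cubic}, a $3$-design of kind (O) is a cross-polytope. Fix $x\in R$, and let $\ip xb$ take the value $c_j$ for $n_j>0$ vertices $b\in B$, where $j=1,2$. Then $n_1c_1+n_2c_2=0$ and $n_1c_1^3+n_2c_2^3=0$, with $c_1\neq c_2$. Hence $c_1=-c_2$ and $n_1=n_2$, so $|B|$ is even. The second moment gives $c_1^2=1/d$. By symmetry $|R|$ is even.
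\end{proof}

\section{Tricoloured graphs}\label{sec:three}

\begin{theorem}\label{thm:three}
In a $3$-TR graph, all links of a colour class use the same eigenspace of that class.
\end{theorem}
\begin{proof}
A class has at most one eigenspace of kind (S). It also has at most one eigenspace that is used by design links. For an imprimitive class this is clear. Suppose that design links use both eigenspaces of a primitive class $X$, of dimensions $d$ and $d'$. Then $|X|\ge2d+1$ and $|X|\geq2d'+1$ by~\eqref{eq:tight}, while $|X|=1+d+d'$. So $|X|=2d+1$ is odd, contrary to Theorem~\ref{thm:two}.

By Lemma~\ref{lem:link}(iii), two classes having design links to the same class therefore have a design link to each other. The same holds for simplex links.

It remains to exclude that a class $R$ has a design link to $B$ and a simplex link to $Y$. In that case $B$ and $Y$ are not linked. Indeed, a design link between them would make the link of $R$ and $Y$ a design link, and a simplex link would make the link of $R$ and $B$ a simplex link. The class $R$ is imprimitive, so in the design link it is a cross-polytope $\{\pm e_1,\dots,\pm e_d\}$. The vertices of its simplex correspond to the pairs $\{\pm e_i\}$. After a colour complementation, for each $i$ there is a vertex $y_i\in Y$ whose neighbours in $R$ are exactly $\pm e_i$.

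Choose $b,\tilde b\in B$ with $\tilde b\neq\pm b$. All their coordinates are $\pm1/\sqrt d$, so they agree in some coordinate $i$ and differ in some coordinate $j$. Then $(b,\tilde b,y_i)$ has one common neighbour in $R$, and $(b,\tilde b,y_j)$ has none. The two triples have the same type, which is a contradiction.
\end{proof}

\section{Classification theorems}\label{sec:class}

\subsection{Tuple regularity}

\begin{theorem}\label{thm:3TR}
A graph with at least two colours is reduced and $3$-TR if and only if it is equivalent to $\Gamma(\cX)$ for an unbiased system $\cX$.
\end{theorem}
\begin{proof}
Let $G$ be reduced and $3$-TR, with at least two colours. Any two classes are joined by a chain of links, since otherwise $G$ is equivalent to a colour disjoint union. By Theorem~\ref{thm:three} and Lemma~\ref{lem:link}(iii), any two classes are linked, and there is a representation of all classes in one space $\R^d$ that represents all links. The kind of an eigenspace decides which case of Theorem~\ref{thm:two} occurs. So the links are all simplex links or all design links.

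Suppose that they are simplex links. After replacing some classes by their negatives, all classes have the same image. After colour complementations, two distinct vertices are adjacent exactly if they have the same vector. If some class is not represented injectively, this graph is a homogeneous blow-up. Otherwise it is a homogeneous matching extension. Both contradict that $G$ is reduced.

So all links are design links, and the classes form an unbiased system $\cX$. Inside each class and between any two classes, either the edges or the non-edges are the pairs with negative inner product. Hence $G$ is equivalent to $\Gamma(\cX)$.

Conversely, let $\cX$ be an unbiased system in $\R^d$. In each member $X$, the smaller inner product is negative because $X$ has sum zero. The larger one is non-negative, because $|X|\ge2d>d+1$ and at most $d+1$ vectors can have pairwise negative inner products. So all inner products are type-determined in $\Gamma(\cX)$. For a vertex $x$ and for $w\in X$, the indicator of adjacency can be written as
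\[ [w\sim x]=\alpha+\beta\ip wx+\gamma\,[w=x], \]
with coefficients depending only on $X$ and the colour of $x$. Multiply at most three such expressions, for vertices $x_i$, and sum over $w\in X$. A term containing a factor $[w=x_i]$ has a type-determined sum. Every other term is a product of at most three linear forms $\ip w{x_i}$. As $X$ is a $3$-design, its sum depends only on the numbers $\ip{x_i}{x_j}$. Thus $\Gamma(\cX)$ is $3$-TR.

Any two classes of $\Gamma(\cX)$ are linked, and no class is complete or edgeless. Distinct vertices of one class have different neighbourhoods in every other class, since that class spans $\R^d$. These properties survive colour complementation, and they exclude the other three operations. So $\Gamma(\cX)$ is reduced.
\end{proof}

The usual bound for real mutually unbiased bases extends with the same proof.

\begin{corollary}\label{cor:bound}
An unbiased system $(X_1,\dots,X_c)$ in $\R^d$ satisfies $\sum_i(|X_i|-d-1)\le\frac12(d-1)(d+2)$. In particular $c\le d/2+1$.
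\end{corollary}
\begin{proof}
The matrices $xx\tp-I/d$ lie in the space of symmetric matrices of trace zero, which has dimension $\frac12(d-1)(d+2)$. Their inner products are $\ip xy^2-1/d$, so different members give orthogonal subspaces. Let $X_i$ have inner products $a_1,a_2$. The matrix with entries $(\ip xy-a_1)(\ip xy-a_2)$, for $x,y\in X_i$, is a non-zero multiple of $I$. It differs from the matrix $(\ip xy^2-1/d)$ by a matrix of rank at most $d+1$. So the subspace given by $X_i$ has dimension at least $|X_i|-d-1$, which is at least $d-1$ by~\eqref{eq:tight}.
\end{proof}

Kerdock codes give $d/2+1$ mutually unbiased real bases whenever $d$ is a power of $4$~\cite{CCKS}. So reduced $3$-TR graphs can have arbitrarily many colours.

\begin{remark}\label{rem:corr}
Theorem~5.1 of~\cite{HSS} asserts the following for a trichromatic $3$-TR graph whose classes are unions of cliques: if two classes form an extended Hadamard graph, then both are homogeneously connected to the third. This fails for $\Gamma_{24}$ and for any three mutually unbiased real bases, and so does Theorem~6.8 there. In the notation of that proof, the double count uses the value $s/4$ for all red neighbours of $y_1$. It is valid only for those that are also adjacent to $y_2$. The results of~\cite{HSS} for $k\ge4$ remain true, as the next theorem confirms.
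\end{remark}

\begin{theorem}\label{thm:4TR}
A reduced graph with at least two colours is $4$-TR if and only if it is equivalent to the Wagner graph.
\end{theorem}
\begin{proof}
The Wagner graph is $k$-UH for all $k$ by~\cite[Theorem 4.16(iii)]{HSS}. Conversely, let $G=\Gamma(\cX)$ be $4$-TR, with $\cX$ in $\R^d$ as in the proof of Theorem~\ref{thm:3TR}. Take distinct classes $R$ and $B$, a vertex $x\in R$, and an inner product $a\neq\pm1$ that occurs in $R$. Consider the cells
\[ F=\{y\in R\mid\ip xy=a\}\qquad\text{and}\qquad B_1=\{b\in B\mid\ip xb=-1/\sqrt d\}. \]
The indicator function of each cell agrees with an affine function of $\ip wx$ at all vertices $w\ne x$ of its class. As $R$ and $B$ are $3$-designs, the normalised projections of $F$ and $B_1$ to $x^\perp$ are therefore $2$-designs in $\R^{d-1}$. They are injective, and their inner products are type-determined in $G_x$. By Lemma~\ref{lem:link}(ii) they represent a link of the $3$-TR graph $G_x$, so Theorem~\ref{thm:two} applies.

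If it is a simplex link, then $|F|=d$. If it is a design link, then $B_1$ is a two-distance set. Moreover the two inner products $(\pm1+a)/\sqrt d$ between the unnormalised projections are then opposite, so $a=0$.

If $R$ is primitive, then neither $a_1$ nor $a_2$ is $0$ or $-1$. So both red cells have size $d$, and $|R|=2d+1$ is odd, which is impossible. Hence all classes are cross-polytopes. Now $|F|=2d-2$, and the vectors of $B_1$ are pairwise orthogonal. So the link is a simplex link, which gives $2d-2=d$ and $d=2$. In the plane only four unit vectors are unbiased to a given square. Thus there are exactly two classes, and $G$ is the Wagner graph.
\end{proof}

\subsection{Ultrahomogeneity}

\begin{theorem}\label{thm:3UH}
A reduced graph with at least two colours is $3$-UH if and only if it is equivalent to one of the following:
\begin{enumerate}[(i)]
\item $\XHdG(H)$, where $H$ is a Sylvester matrix of order at least $2$ or a Hadamard matrix of order $12$;
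\item $\Gamma_{24}$;
\item $\Gamma_{26}$.
\end{enumerate}
\end{theorem}

We quote two results. The first is due to Cameron and Macpherson~\cite{CM}; see also~\cite[Theorem~1.7]{LYZ}. Up to complementation, a primitive $3$-UH graph is one of the following: the $5$-cycle, an $m\times m$ rook's graph with $m\geq3$, an affine polar graph $VO^\pm_{2m}(2)$ with $m\ge2$, the collinearity graph $O_6^-(q)$ of the elliptic quadric in projective $5$-space, the Higman--Sims graph, or the McLaughlin graph.

The second is~\cite[Theorem~4.16(ii)]{HSS}, which rests on a theorem of \'O~Cath\'ain. The graph $\XHdG(H)$ is $3$-UH exactly if $H$ has order $12$ or is a Sylvester matrix, up to permuting and negating rows and columns.

In the next two lemmas $\cX$ is an unbiased system in $\R^d$ and $\Gamma(\cX)$ is $3$-UH. By Lemma~\ref{lem:link}(ii) and Theorem~\ref{thm:two}, each member has even order and is a cross-polytope or of kind (P).

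\begin{lemma}\label{lem:26}
If $\cX$ has a primitive member $X$, then $\Gamma(\cX)$ is equivalent to $\Gamma_{26}$.
\end{lemma}
\begin{proof}
The graph on $X$ is $3$-UH and has even order. This excludes the $5$-cycle, the McLaughlin graph and $O_6^-(q)$ for even $q$. By~\eqref{eq:tight} we have $|X|\geq2d+1$, so $X$ is represented in its smaller eigenspace.

For the rook's graph, this eigenspace has eigenvalue $m-2$. Then
\[ T_X(x,x,x)=1+\frac{(m-2)^3}{4(m-1)^2}-\frac1{m-1}>0, \]
so it does not give a $3$-design.

For an affine polar graph, identify $\mathbb F_2^{2m}$ with its character group by the polar form. One eigenspace is spanned by the characters of the non-zero singular vectors, and the other by those of the non-singular vectors. The eigenspace gives a $3$-design only if no three of its characters have trivial product. There is always a $2$-dimensional subspace without non-zero singular vectors. There is a totally singular $2$-dimensional subspace except for $VO_4^-(2)$, which is the Clebsch graph. The remaining cases are these.
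\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|c|c|c}
 & |X| & d & a_1,\ a_2\\ \hline
\text{Clebsch} & 16 & 5 & 1/5,\ -3/5\\
\text{Higman--Sims} & 100 & 22 & 1/11,\ -4/11\\
O_6^-(q),\ q\text{ odd} & (q+1)(q^3+1) & q(q^2-q+1) & 1/q^2,\ -1/q
\end{array}
\]
Let $Y$ be another member and let $x,\tilde x\in X$. We have $\sum_{y\in Y}\ip xy\ip{\tilde x}y=|Y|\ip x{\tilde x}/d$, and every term is $\pm1/d$. So $|Y|\ip x{\tilde x}$ is an integer. The dimensions in the table are pairwise distinct, so a primitive $Y$ would have $|Y|=|X|$. But $|X|a_1$ is never an integer. Hence all members other than $X$ are cross-polytopes.

In the coordinates given by one of them, $X$ is a binary code of length $d$ with Hamming distances $d(1-a_i)/2$. For $O_6^-(q)$ the number $d(1-a_1)/2$ is not an integer. For the Higman--Sims graph, adjacent vertices have distance $15$ and non-adjacent vertices have distance $10$. An edge and a vertex adjacent to neither end give three words whose distances sum to $35$. This is impossible, because such a sum is always even.

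So $X$ consists of $16$ words of length $5$ at even distances. These are all words of one parity, which we may take to be even. There is no second cross-polytope, since there is no Hadamard matrix of order $5$.
\end{proof}

\begin{lemma}\label{lem:24}
If $\cX$ consists of at least three cross-polytopes, then $\Gamma(\cX)$ is equivalent to $\Gamma_{24}$.
\end{lemma}
\begin{proof}
Let $R=\{\pm e_1,\dots,\pm e_d\}$, $B$ and $Y$ be three members. Choose one vector from each antipodal pair of $B$ and scale it by $\sqrt d$. This gives the set $B^*$ of rows of a Hadamard matrix, so $d=2$ or $4\mid d$. Define $Y^*$ in the same way. Consider the integers
\[ m_B(i,j,k,l)=\sum_{b\in B^*}b_ib_jb_kb_l, \]
and likewise $m_Y$. They do not depend on the choice of signs. Since $\ip by=\pm\sqrt d$ for $b\in B^*$ and $y\in Y^*$,
\[ \sum_{i,j,k,l}m_B(i,j,k,l)\,m_Y(i,j,k,l)=\sum_{b\in B^*,\,y\in Y^*}\ip by^4=d^4. \]
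The columns of a Hadamard matrix are orthogonal. So the $3d^2-2d$ quadruples that split into two equal pairs contribute $d^2$ each, and the other quadruples with a repeated index contribute $0$.

For distinct $i,j,k$ let $h(i,j,k)$ be the sum of $m_Bm_Y$ over all $l\notin\{i,j,k\}$. Automorphisms of $\Gamma(\cX)$ preserve inner products, so they are signed permutation matrices preserving $B$ and $Y$. The signs affect $m_B$ and $m_Y$ in the same way, so $h$ is invariant under the induced permutations of the coordinates. As $\Gamma(\cX)$ is $3$-UH, these are transitive on triples of distinct coordinates. Thus $h$ is a constant integer, and
\[ d^4=(3d^2-2d)d^2+d(d-1)(d-2)h,\qquad\text{that is,}\qquad (d-2)h=-2d^2. \]
Hence $d\neq2$ and $d-2$ divides $8$. Together with $4\mid d$ this forces $d=4$.

Every member other than $R$ now consists of eight of the vectors $\frac12(\pm1,\pm1,\pm1,\pm1)$. Orthogonal or opposite vectors of this form have numbers of minus signs of the same parity. So there are exactly two such members, and they are the two parity classes.
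\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3UH}]
The list is complete by Theorem~\ref{thm:3TR}, Lemmas~\ref{lem:26} and~\ref{lem:24}, and the quoted result on extended Hadamard graphs. That result also shows that the graphs in (i) are $3$-UH.

The Schl\"afli graph is primitive and $4$-UH (\cite{Buc}; see also~\cite[Theorem~1.2]{LYZ}). So its local graph is $3$-UH and has two linked classes. One of them induces the complement of the Clebsch graph, which is primitive. By Theorem~\ref{thm:two} and Lemma~\ref{lem:26}, this local graph is equivalent to $\Gamma_{26}$. Hence $\Gamma_{26}$ is $3$-UH.

It remains to check $\Gamma_{24}$. Permutations of the coordinates and sign changes in an even number of coordinates are automorphisms. The reflections in $e_1^\perp$ and $(1,1,1,1)^\perp$ generate all permutations of the three classes, so we may permute the colours freely. Consider two tuples of the same type with at most three entries. We may negate corresponding entries in both, and we may delete repeated entries. So we may assume that entries of the same colour are orthogonal. There are three cases.
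\begin{itemize}
\item All entries lie in $X_1$. The tuple can be moved to an initial segment of $(e_1,e_2,e_3)$, with the sign of the fourth coordinate correcting the parity.
\item The last entry lies in $X_2$ and the others in $X_1$. Move the others to $e_1$ or to $(e_1,e_2)$. The type fixes the corresponding coordinates of the last entry. Even sign changes of the remaining coordinates act transitively on the candidates.
\item The entries lie in $X_1$, $X_2$ and $X_3$. We may assume that the last two have positive inner product with the first. By the previous case, move the first two to $e_1$ and $\frac12(1,1,1,1)$. Depending on the type, the third is either $\frac12(1,-1,-1,-1)$ or one of the three vectors with a single minus sign outside the first coordinate. Permutations of the last three coordinates are transitive on these three.
\end{itemize}
In each case the tuples of a given type form one orbit, so $\Gamma_{24}$ is $3$-UH.
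\end{proof}

Lemma~\ref{lem:ops} and induction on the number of vertices give the classification of all graphs, reduced or not.

\begin{corollary}\label{cor:main}
Let $k\ge3$. A graph is $k$-UH (respectively $k$-TR) if and only if it can be built with the four operations from monochromatic $k$-UH (respectively $k$-TR) graphs and from the following graphs:
\begin{enumerate}[(i)]
\item for $k\ge4$, the Wagner graph;
\item for $3$-UH, the graphs listed in Theorem~\ref{thm:3UH};
\item for $3$-TR, the graphs of unbiased systems.
\end{enumerate}
\end{corollary}

\section{Conclusion and further research}\label{sec:concl}

Together with the list of Cameron and Macpherson, Corollary~\ref{cor:main} gives an explicit classification of the finite vertex-coloured $k$-UH graphs for all $k\ge3$. For tuple regularity it leaves two existence questions: which monochromatic $3$-TR and $4$-TR graphs exist, and which unbiased systems exist.

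We know only two unbiased systems with a primitive member. One gives $\Gamma_{26}$. The other comes from the local graph of the McLaughlin graph, which is $4$-TR, and has members of sizes $112$ and $162$ in $\R^{21}$. Its graph is $3$-TR but not $3$-UH. Both systems attain the first bound of Corollary~\ref{cor:bound}. Does every unbiased system with a primitive member come from the local graph of a monochromatic $4$-TR graph? We have not been able to decide this.

The case $k=2$ is not covered here. Lemma~\ref{lem:link} still applies, but Theorem~\ref{thm:two} does not, since the incidence graph of every symmetric design is $2$-TR. A classification of the coloured $2$-UH graphs would presumably have to start from the list of permutation groups of rank $3$.

\end{document}
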